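\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\done}{\hfill$\square$}

\title{The Heavy Top with Arbitrary Inertia:\\ Classification of Pure--Precession Regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A motion of a heavy rigid body about a fixed point is a precession if an axis fixed in the body keeps a constant angle with an axis fixed in space. The steady precession of a symmetric top has four special features: the space axis is vertical, the body axis carries the center of mass, the body axis is an axis of dynamical symmetry, and the precession rate is constant. For an arbitrary inertia tensor we determine all precessions that have at least one of these features. They are the rotations about a fixed axis and the motions of Lagrange, Hess--Bressan, Dokshevich and Grioli. The proof places the motion on an algebraic curve and examines its poles. We also show that this list becomes incomplete when all four features are dropped: Steklov's periodic solution is a precession about a non-vertical axis, with explicit axes and tilt angle.
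\end{abstract}

\section{Introduction}

Mityushov \cite{mit} considers the top with inertia $(2,2,1)$ and center of mass on the third axis, and describes motions in which that axis keeps a constant tilt. This body is a Lagrange top, hence integrable, and the motions are its regular precessions. The criterion stated in \cite{mit} needs one more condition, given in Section~\ref{sec:list}. The present paper treats the general question: which heavy bodies can move without nutation, and about which axes?

Several such motions are classical. Routh showed that an asymmetric body has no regular precession about the vertical, where \emph{regular} means that both the spin rate and the precession rate are constant. Grioli \cite{grioli} found and classified the regular precessions about an inclined axis; see \cite{der} for a recent account of both results. The Hess top \cite{hess} can precess about the vertical and also, as Bressan observed \cite{bressan}, about a horizontal axis. Dokshevich's solution \cite{dok} contains a precession about the vertical in which both rates vary. The closest earlier work is that of Gorr \cite{gorr74,gorr03}. He reduced the vertical problem to trigonometric identities, settled the cases with one constant rate, showed that the area constant vanishes when both rates vary, and described the Dokshevich precession. Recent work has turned to superposed force fields \cite{gorr23}.

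Theorem~\ref{main} shows that the classical list is complete under each of four separate hypotheses. Its vertical part overlaps with Gorr's work as just described; we give a short complete proof that assumes nothing about the position of the body axis. The other three parts allow any space axis. Two of them assume nothing about the rates, and the third extends Grioli's theorem to a variable spin rate. Theorem~\ref{stek} then exhibits precessions outside the list, inside a solution found by Steklov in 1899. To the best of our knowledge, these three parts and Theorem~\ref{stek} are new.

\section{Geometry of a Precession}

\subsection{Euler--Poisson equations}

All vectors are written in body coordinates. The inertia tensor $I$ has positive principal moments obeying the triangle inequalities. Let $\omega$ be the angular velocity, $M=I\omega$, $\gamma$ the unit vector of gravity, and $s\ne0$ the weight times the position vector of the center of mass. Then
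\begin{equation}\label{EP}
\dot M=M\times\omega+s\times\gamma,\qquad \dot\gamma=\gamma\times\omega .
\end{equation}
The energy and area integrals are $M\cdot\omega=2(E+s\cdot\gamma)$ and $M\cdot\gamma=k$. Solutions are bounded and analytic for all real $t$.

\subsection{Kinematics}

A \emph{precession} is a solution together with a constant unit vector $a$ and a unit vector $\nu$ such that $\dot\nu=\nu\times\omega$ and $c=a\cdot\nu$ is constant. The number $c_0=\gamma\cdot\nu$ is also constant. If $|c_0|=1$ we call the precession \emph{vertical} and take $\nu=\gamma$. Otherwise it is \emph{inclined}; this includes a horizontal $\nu$.

Let $|c|<1$, and put $\sigma=\sqrt{1-c^2}$ and $\kappa=c/\sigma$. Choose body axes with $a=(0,0,1)$ and $I_{23}=0$, and write
\[
\nu=\sigma e+ca,\qquad e=(\cos\phi,\sin\phi,0),\qquad f=a\times e .
\]
From $a\cdot\dot\nu=0$ we get $\omega\cdot f=0$, and therefore
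\begin{equation}
\omega=pe+ra=ua+v\nu,\qquad v=p/\sigma,\qquad u=r-\kappa p=-\dot\phi .
\end{equation}
Here $u$ is the spin rate and $v$ the precession rate. If $|c|=1$, $u\equiv0$ or $v\equiv0$, the body rotates about a fixed axis. \emph{These cases are set aside in all proofs leading to Theorem~\ref{main}.}

The frame $(e,f,a)$ has absolute angular velocity $v\nu$. Hence $\gamma=xe+yf+ha$ satisfies
\begin{equation}\label{poisson}
\dot x=\kappa py,\qquad \dot y=p(h-\kappa x),\qquad \dot h=-py,\qquad x=c_0/\sigma-\kappa h .
\end{equation}
Put $z=e^{i\phi}$, $g=x+iy$ and $w=cx-\sigma h+iy$, and let a prime denote $i\,d/dt$. Then
\begin{gather}
z'=uz,\qquad w'=vw,\qquad g'=p(\kappa g-h),\qquad w\bar w=1-c_0^2,\qquad g\bar g=1-h^2,\label{zw}\\
g=\sigma c_0+\tfrac{c+1}{2}\,w+\tfrac{c-1}{2}\,\bar w,\qquad h=cc_0-\tfrac{\sigma}{2}(w+\bar w).\label{gh}
\end{gather}
Also $\gamma_1+i\gamma_2=zg$ and $\omega_1\pm i\omega_2=pz^{\pm1}$. In the vertical case $w=0$. In the inclined case $w$ and $h$ are nonconstant, and for every constant vector $\ell\neq0$ the expression $\ell\cdot\gamma$ is a Laurent polynomial in $z,w$ of degree exactly one in $w$.

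\subsection{Momentum balance}

Introduce the constants
\begin{gather*}
A=\tfrac12(I_{11}+I_{22}),\qquad C=I_{33},\qquad \alpha=\tfrac12(I_{11}-I_{22})-iI_{12},\qquad \beta=I_{13},\\
\lambda=C\alpha-\tfrac12\beta^2,\qquad \eps=s_1-is_2 .
\end{gather*}
The axis $a$ carries the center of mass when $\eps=0$. It is an axis of dynamical symmetry when $\alpha=\beta=0$. The equations $\lambda=\eps=0$ are Hess's conditions.

The components of $M=M_ee+M_ff+M_3a$ are given by
\begin{equation}\label{M}
N:=M_e-iM_f=(A+\alpha z^2)p+\beta rz,\qquad M_3=\beta p\cos\phi+Cr .
\end{equation}
With $s_e-is_f=\eps z$, Euler's equation reads
\begin{subequations}\label{bal}
\begin{align}
\dot M_e&=\kappa pM_f+s_fh-s_3y,\label{be}\\
\dot M_f&=p(M_3-\kappa M_e)+s_3x-s_eh,\label{bf}\\
\dot M_3&=-pM_f+s_ey-s_fx.\label{b3}
\end{align}
\end{subequations}
We shall also use the complex forms
\begin{align}
\bar N'&=-p(M_3-\kappa\bar N)-s_3g+\bar\eps h/z,\label{Nbar}\\
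2M_3'&=p(N-\bar N)+\eps zg-\bar\eps\bar g/z,\label{M3}
\end{align}
and the two integrals
\begin{align}
Ng+\bar N\bar g+2M_3h&=2k,\label{area}\\
\tfrac12p(N+\bar N)+rM_3&=2E+\eps zg+\bar\eps\bar g/z+2s_3h.\label{energy}
\end{align}

\section{Role of Complex Singularities}\label{sec:sing}

The use of complex singularities of \eqref{EP} goes back to Kowalevski \cite{kow}. Here it is applied to a single trajectory, which need not be single-valued in complex time. Let $\mathcal K=\mathbb C(z,w,p,r)$ be the field generated by these four analytic functions of real $t$. It is closed under differentiation and complex conjugation.

\begin{lemma}\label{finite}
$\mathcal K$ is a finite extension of $\mathbb C(z,w)$.
\end{lemma}

\paragraph{Proof.}
The area integral is $u\,Ia\cdot\gamma+v\,I\nu\cdot\gamma=k$. The coefficient of $v$ is nonzero in the vertical case, and that of $u$ is nonzero if $z,w$ are algebraically independent. In these cases we eliminate one rate. The energy integral becomes a quadratic equation for the other, with positive leading coefficient. In the remaining case $z,w$ are nonconstant and algebraically dependent. Differentiating their minimal relation gives $u/v\in\mathbb C(z,w)$, and the energy integral gives $v^2\in\mathbb C(z,w)$. \done

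\medskip
Suppose that $z,w$ are algebraically dependent, as they are in the vertical case. Then $\mathcal K$ is the field of meromorphic functions on a compact Riemann surface $X$. Barred quantities such as $\bar g$ belong to $\mathcal K$, so they too are meromorphic on $X$. The symbols $O$, $o$, $\sim$ and $\asymp$ (equal order) refer to a chosen point of $X$. The size of a vector is that of its largest body component. Four facts will be used repeatedly.

\begin{enumerate}
\item[(S1)] Let $\tau\in\mathcal K$ be a local parameter and $\delta=\tau'/\tau$. Since $F'=\delta\,\tau\,dF/d\tau$, every nonzero $F\in\mathcal K$ satisfies
\[
F'/F=\delta\,(\ord F+o(1)),
\]
and $F'\asymp\delta$ is impossible. In particular $u\asymp\delta$ at zeros and poles of $z$, and $u=o(\delta)$ elsewhere. In the inclined case the same holds for $v$ and $w$.

\item[(S2)] Conjugation induces an involution of $X$: the order of $F$ at the conjugate point is the order of $\bar F$ at the original one. It exchanges zeros and poles of $z$, and of $w$ in the inclined case.

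\item[(S3)] At a pole of $\gamma$ we have $\gamma=O(\omega^2)$. Indeed, the leading coefficient of $\gamma$ is isotropic, so it is not parallel to $s$, and $s\times\gamma\asymp\gamma$. The point is a zero or pole of $z$ or of a nonconstant $w$, so $\delta=O(\omega)$. Now apply \eqref{EP}.

\item[(S4)] Suppose $z\ne0,\infty$, $\gamma$ is bounded and $\omega$ has a pole. Then $u=o(v)$ and $\delta=O(v)$. Indeed, $M\asymp\omega\asymp\max(|u|,|v|)$, so \eqref{bal} gives $\delta=O(v)+O(1/\omega)$, while $u=o(\delta)$.
\end{enumerate}

\section{The Pure--Precession Families}\label{sec:list}

In our notation the classical precessions are the following.

\begin{enumerate}
\item[(P1)] \emph{Rotations about a fixed axis.} These are the permanent rotations and the motions of a physical pendulum; see \cite{bm}.

\item[(P2)] \emph{Lagrange.} Here $\alpha=\beta=\eps=0$ and $\nu=\gamma$. The numbers $p,r$ are constant, with $p(Cr-\kappa Ap)+\sigma s_3=0$.

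\item[(P3)] \emph{Hess--Bressan.} Here $\lambda=\eps=0$ and $M_3=0$, so that the axis $a$ moves as a spherical pendulum. The pendulum motion is conical ($\nu=\gamma$) or planar ($c=c_0=0$).

\item[(P4)] \emph{Dokshevich.} Here $\nu=\gamma$, $I_{12}=0$ and $\beta\ne0$. For constants $\rho>0$, $\rho\ne1$, and $b$ with $bc>0$,
\begin{gather}
I_{22}=\rho\kappa^2C,\qquad C(I_{11}-I_{22})=(1-\rho)\beta^2,\qquad s_1=-\tfrac12b\rho C\beta,\qquad s_2=0,\label{D1}\\
(1-\rho)^2\sigma^2\beta^2=C^2\bigl((1+\rho)^2c^2-4\bigr),\qquad
s_3=\frac{b\rho C^2\bigl((1+\rho)c^2-2\bigr)}{2\sigma^2(1-\rho)},\label{D2}\\
u^2=b\bigl((1+\rho)cC+(1-\rho)\sigma\beta\cos\phi\bigr),\qquad uv=-bC.\label{D3}
\end{gather}

\item[(P5)] \emph{Grioli.} Here $\alpha=\eps=c=0$ and $\beta\ne0$. The numbers $p=\pm r$ are constant, with $s_3^2=r^4(C^2+\beta^2)$ and
\[
s_3\,(x,y,h)=(-Cpr,\ -\beta r^2\sin\phi,\ \beta pr\cos\phi).
\]
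\end{enumerate}

\begin{theorem}\label{main}
Suppose that a precession of a heavy rigid body has at least one of the following properties:
\begin{enumerate}
\item[(a)] the space axis is vertical;
\item[(b)] the body axis passes through the center of mass;
\item[(c)] the body axis is an axis of dynamical symmetry;
\item[(d)] the precession rate is constant or, more generally, $v=v_0+v_1u$ with constants $v_0,v_1$.
\end{enumerate}
Then it belongs to one of the families \textup{(P1)--(P5)}.
\end{theorem}

Part (b) determines all motions in which the center of mass stays in a fixed plane. Part (c) applies to every symmetric body, wherever its center of mass lies; it includes the Kowalevski top and all $(2,2,1)$ tops.

For the top of \cite{mit} we have $A=2$, $C=1$ and $s_3=mg$. By \eqref{bal} and uniqueness of solutions, a tilt with $|\gamma_3|<1$ stays constant exactly when the initial data satisfy
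\[
(\omega_1,\omega_2)=v\,(\gamma_1,\gamma_2)\qquad\text{and}\qquad 2\gamma_3v^2-\omega_3v=mg
\]
for some $v$. The first condition, which is the one given in \cite{mit}, does not suffice: a tilted top released from rest satisfies it and falls.

The proof of Theorem~\ref{main} begins with the bodies of Hess and Lagrange.

\begin{lemma}\label{hess}
Let $\lambda=\eps=0$. If the precession is not in \textup{(P2)} or \textup{(P3)}, then it is inclined, $\beta\neq0$, and $z,w$ are algebraically dependent.
\end{lemma}

\paragraph{Proof.}
Put $B=I_{22}$, $n=M_3/C$ and $C_*=C+\beta^2/C$. Then $M_e=Bp+\beta n\cos\phi$ and $M_f=-\beta n\sin\phi$, and \eqref{b3} gives $C\dot n=\beta pn\sin\phi$. Equation \eqref{bf}, the area integral multiplied by $n$, and the energy integral become
\begin{align}
\beta n^2\cos\phi&=Y:=C_*pn-\kappa Bp^2+s_3x,\label{H1}\\
\beta n^2y\sin\phi&=Z:=Bpnx+Cn^2h+xY-kn,\label{H2}\\
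Bp^2+Cn^2&=2(E+s_3h).\label{H3}
\end{align}

If $n\equiv0$, then $Y=0$, that is, $3\kappa s_3h=s_3c_0/\sigma-2\kappa E$. So the precession is vertical or $\kappa=c_0=0$. This is (P3).

If $n\not\equiv0$ and $\beta=0$, then $n$ is constant, and $Y=0$ says that $Cnp-\frac32\kappa Bp^2$ is constant. Hence $p$ and $h$ are constant. This is (P2).

Now let $n\not\equiv0$ and $\beta\ne0$. In the vertical case $(x,y,h)=(\sigma,0,c)$. Then $Z=0$ is a conic in $(p,n)$ with a nonzero $pn$ term, so it meets the ellipse \eqref{H3} in finitely many points. Thus $p,n$ are constant, and \eqref{H1} makes $\phi$ constant, which is excluded.

In the inclined case, \eqref{H3} and \eqref{poisson} express $h$, $x$ and $y^2=1-x^2-h^2$ as polynomials in $p,n$. By \eqref{H1} and \eqref{H2},
\[
Z^2+y^2(Y^2-\beta^2n^4)=0 .
\]
This polynomial relation is nontrivial. At $n=0$ its left side is $(1-h^2)(s_3x-\kappa Bp^2)^2$, which vanishes identically only if $\kappa=c_0=0$. In that case $x=0$, and the coefficient of $n^2$ is $k^2+(1-h^2)C_*^2p^2$ with $h$ taken at $n=0$, which is not identically zero. So $p,n$ are algebraically dependent. By \eqref{H1} and \eqref{gh}, both $z$ and $w$ are algebraic over $\mathbb C(p,n)$. \done

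\section{Precession about the Vertical}

This section proves part (a). By Lemma~\ref{hess} we may assume $(\lambda,\eps)\ne(0,0)$. Consider the real trigonometric polynomials
\begin{align*}
P&=a\cdot I\gamma=cC+\sigma\beta\cos\phi,\\
Q&=\gamma\cdot I\gamma=\sigma^2\bigl(A+\operatorname{Re}\alpha z^2\bigr)+2c\sigma\beta\cos\phi+c^2C,\\
D&=CQ-P^2=\sigma^2\bigl(CA-\tfrac12\beta^2+\operatorname{Re}\lambda z^2\bigr),
\end{align*}
and $W=2(E+s\cdot\gamma)$. Both $Q$ and $D$ are positive for real $\phi$. The integrals give
\begin{equation}\label{V}
Pu+Qv=k,\qquad uM_3+kv=W,\qquad Du^2=QW-k^2 .
\end{equation}

\begin{lemma}\label{poly}
$u^2$ is a trigonometric polynomial in $\phi$.
\end{lemma}

\paragraph{Proof.}
By \eqref{V}, $u^2$ is rational in $z$. Suppose $u$ has a pole at a point where $z\ne0,\infty$. By (S4), $M\asymp v$ and $\delta=O(v)$. The second equation in \eqref{V} gives $M_3=o(v)$, and $\sigma M_e+cM_3=k$ gives $M_e=o(v)$. Hence $M_f\asymp v$, and \eqref{b3} gives $\dot M_3\asymp v^2$. This contradicts $\dot M_3=O(\delta M_3)=o(v^2)$. \done

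\subsection{Degenerate positions of the axis}

\emph{The case $\alpha=\beta=0$.} Here $\eps\ne0$ and $M_f=0$. The area integral says that $Ap+\kappa Cr$ is constant. Eliminating $s_e$ between \eqref{bf} and the energy integral shows that
\[
p(Cr-\kappa Ap)-\tfrac12\kappa(Ap^2+Cr^2)
\]
is constant too. After eliminating $p$, this is a nonconstant polynomial in $r$. For $\kappa\ne0$ its $r^2$ coefficient is $-\kappa$ times a positive number. For $\kappa=0$ it is $Cpr$ with $p$ a nonzero constant. So $p,r$ are constant, and the energy integral makes $s_e$ constant. This is impossible because $\eps\ne0$ and $\phi$ varies.

\emph{The case $\alpha=0$, $\beta\ne0$.} Now $\deg D=2$, while $Q$ and $W$ have degree at most one. By Lemma~\ref{poly}, $u$ is a nonzero constant and $\deg Q=1$. At a pole of $z$ we get $\delta\asymp1$ and $v\to-u/(2c)\ne0$. Thus $\bar N=O(1)$ and $pM_3\asymp z$, contradicting \eqref{Nbar}.

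\emph{The case $\alpha\ne0$, $\lambda=0$.} Here $\beta\ne0$, $\eps\ne0$ and $\alpha$ is real. At a pole of $z$, \eqref{V} gives
\[
\delta\asymp u\asymp z^{3/2},\qquad p\sim-\frac{\beta u}{\alpha z}\asymp z^{1/2},\qquad M_3=O(z^{-1/2}).
\]
Hence $\bar N\sim(A-\alpha)p=I_{22}p$, and $\bar N'\asymp z^2$. But the right side of \eqref{Nbar} is $O(z)$.

\subsection{The general position}

It remains to treat $\alpha\lambda\ne0$, where $\deg Q=\deg D=2$ and $\deg u^2\le1$. If $u$ were constant, then $v=O(1/z)$ at a pole of $z$. Then $\omega$ would be bounded there, contrary to (S3). So $\deg u^2=1$, and in particular $u\notin\mathbb C(z)$.

We next show that $k=0$. Put $d=a-P\gamma/Q$, so that $\omega=ud+k\gamma/Q$ and $I\gamma\cdot d=0$. Since $d/dt=-u\,d/d\phi$, Euler's equation splits into a part in $\mathbb C(z)$ and a part in $u\,\mathbb C(z)$. If $k\ne0$, the second part says that the vector
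\[
I(\gamma\times d)-Id\times\gamma-I\gamma\times d=\bigl((\tr I)\gamma-2I\gamma\bigr)\times d
\]
is a multiple of $I\gamma$. Taking the cross product with $I\gamma$ gives, in principal axes,
\[
\sum_jI_j(\tr I-2I_j)\gamma_j^2=0 .
\]
The coefficients are nonnegative and at most one vanishes. So $\gamma$ would be constant, which is excluded.

Thus $k=0$, and $v=-Pu/Q$ shows that $P\not\equiv0$. By \eqref{V},
\[
P^2u^2=Q\,(Cu^2-W).
\]
As a function of $z\in\mathbb C\setminus\{0\}$, $Q$ has four zeros and $u^2$ has two. So $Q$ and $P$ share a zero $z_0$. Since $|z_0|\ne1$, they also share the different zero $1/\bar z_0$. Therefore $P$ has degree one, has no real zero, and divides $Q$ and $D$. In particular $\beta\ne0$ and $c\ne0$.

The polynomial $D$ is $\pi$-periodic. It is therefore also divisible by $P_*=cC-\sigma\beta\cos\phi$, which is coprime to $P$. Hence
\[
D=\rho PP_*,\qquad CQ=P\,(P+\rho P_*),
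\]
where $\rho>0$, and $\rho\ne1$ because $\deg Q=2$. The equation $Du^2=QW$ now forces
\[
W=b\rho CP_*,\qquad u^2=b\,(P+\rho P_*)
\]
for a constant $b\ne0$. This gives \eqref{D3}. Comparing coefficients in $D$ and $W$ gives $I_{12}=0$ and \eqref{D1}.

Finally we impose \eqref{bf}. We have $M_3=W/u$, $M_e=-\kappa M_3$ and, from \eqref{M}, $M_f=-b\rho\beta cC\sin\phi/u$. Put $\zeta=\sigma\beta\cos\phi$. After multiplication by $2\sigma u^2/(b^2\rho)$, equation \eqref{bf} becomes
\[
C^2\bigl((1+\rho)c^2-2\bigr)\zeta+cC\bigl((1-\rho)\sigma^2\beta^2+2C^2\bigr)
=\frac{2\sigma^2s_3}{b\rho}\bigl((1-\rho)\zeta+(1+\rho)cC\bigr).
\]
Its two coefficients are equivalent to \eqref{D2}. By \eqref{D2}, $P+\rho P_*$ has the sign of $c$, so $bc>0$. The precession is in (P4), and part (a) is proved. \done

\section{Precession about an Inclined Axis}

\subsection{Three kinds of singular points}

Suppose first that $z,w$ are algebraically dependent. By (S1) and (S4), $\omega$ has no pole where both $z$ and $w$ are finite and nonzero. Up to conjugation, every other point of $X$ is of one of three kinds, with the following properties by (S1) and (S3).

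\begin{itemize}
\item At a \emph{$z$-point}, $z=\infty$ and $w\ne0,\infty$. Here $p=o(r)$, $r\sim u\asymp\delta$, and $x,y,h$ are bounded.
\item At a \emph{$w$-point}, $w=\infty$ and $z\ne0,\infty$. Here $u=o(v)$, $\omega\asymp v\asymp\delta$, and $w=O(v^2)$.
\item At a \emph{corner}, $z=\infty$ and $w\in\{0,\infty\}$. Here $u\asymp v\asymp\delta$.
\end{itemize}

If $z,w$ are algebraically independent, put $w=\eta z^2$. By Lemma~\ref{finite}, $\mathcal K$ embeds in the field of Puiseux series in $1/z$ over an algebraic closure of $\mathbb C(\eta)$. We call the resulting valuation the \emph{formal corner}. The prime acts as $u\,z\partial_z+v\,w\partial_w$, and neither $z\partial_z$ nor $w\partial_w$ raises the order of growth of a series.

Put $\mu=\max(|p|,|r|)$. At a true or formal corner we thus have $F'=O(\mu F)$ for all $F$, so the proof of (S3) applies. Together with \eqref{gh} it gives
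\begin{equation}\label{corner}
g\asymp\bar g\asymp h\to\infty,\qquad zh=O(\omega^2).
\end{equation}

\begin{lemma}\label{cor}
At a true or formal corner the following hold.
\begin{enumerate}
\item[(i)] If $\alpha\ne0$, then $r$ has a pole and $p=O(r/z)$. In particular the corner is formal. If also $\eps=0$, then $\lambda=0$.
\item[(ii)] If $\alpha=0$ and $\beta\ne0$, then $\eps=0$ and
\begin{equation}\label{gri}
r\sim-ph/g,\qquad p^2z\asymp h,\qquad M_3\asymp pz\to\infty,\qquad (A+C)r^2\sim2E+2s_3k/M_3 .
\end{equation}
In particular $p,r$ are bounded and $h=O(z)$, so the corner is not formal.
\item[(iii)] If $\alpha=\beta=0$, then $\eps=0$.
\end{enumerate}
\end{lemma}

\paragraph{Proof.}
(i) We have $\bar N=O(\omega/z)$ and $M_3=O(\omega)$, so \eqref{area} gives $N=O(\omega)$. Thus $\alpha pz+\beta r=O(\omega/z)$. It follows that $\omega\asymp r$ and $p=O(r/z)$, which is incompatible with $u\asymp v$. The left side of \eqref{energy} is $(\lambda/\alpha)r^2+o(r^2)$. If $\eps=0$, the right side is $O(h)=o(r^2)$.

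(ii) Since $\mu z\to\infty$, \eqref{area} gives
\[
\beta z(rg+ph)=O(\mu h)+O(1)=o(\mu zh).
\]
Hence $r\sim-ph/g\asymp p$ and $M_3\asymp\omega\asymp pz$, and \eqref{corner} gives $h=O(p^2z)$. By \eqref{Nbar}, $pM_3+s_3g=O(p^2)$, so $p^2z\asymp h$. Then \eqref{M3} gives $\eps zg=O(h)$, so $\eps=0$.

With $\alpha=\eps=0$, equation \eqref{M3} is the exact relation
\begin{equation}\label{exact}
2Cr'+\beta z\,(p'-\kappa p^2)+\beta z^{-1}(p'+\kappa p^2)=0 .
\end{equation}
Thus $p'-\kappa p^2=O(p^2/z)$, and \eqref{Nbar} improves to $pM_3+s_3g=O(p^2/z)$. Equivalently, $s_3g/M_3=-p\,(1+O(z^{-2}))$. Equation \eqref{area} multiplied by $s_3/M_3$, and equation \eqref{energy}, now read
\begin{align*}
-\beta prz-Ap^2(1+\bar g/g)+2s_3h&=2s_3k/M_3+O(p^2/z),\\
\beta prz+Ap^2+Cr^2-2s_3h&=2E+O(p^2/z).
\end{align*}
Add them and use $\bar g/g=(1-h^2)/g^2\sim-r^2/p^2$. This gives the last relation in \eqref{gri}.

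(iii) Suppose $\eps\ne0$. The energy integral gives $Ap^2+Cr^2\asymp zh$. The area integral $Apx+Crh=k$ gives $Cr-\kappa Ap=o(\mu)$. Hence $\mu^2\asymp p^2\asymp zh$. Since $M_f=0$, equation \eqref{bf} is
\begin{equation}\label{sym}
s_eh=p\,(Cr-\kappa Ap)+s_3x .
\end{equation}
The left side has the order of $zh$ and the right side is $o(zh)$, a contradiction. \done

\subsection{The axis through the center of mass}

We prove part (b). Let $\eps=0$, and suppose that the precession is inclined and not in (P3). By Lemma~\ref{hess}, $(\alpha,\beta)\ne(0,0)$. If $z,w$ were independent, Lemma~\ref{cor} at the formal corner would give $\lambda=0$, contradicting Lemma~\ref{hess}. So the curve $X$ is defined.

\begin{lemma}\label{zpt}
At every $z$-point the functions $M_e,M_f,M_3$ are bounded. If $\alpha=0$, there are no $z$-points.
\end{lemma}

\paragraph{Proof.}
Let $\mathcal M$ be the largest of the three functions. If it has a pole, \eqref{bal} gives $r\mathcal M=O(p\mathcal M)+O(1)$, so $r\mathcal M=O(1)$ and $r\to0$. For the first claim it is therefore enough to exclude $r\to0$. Assume $r\to0$; then $r\mathcal M=O(1)$ whether or not $\mathcal M$ has a pole. There are three cases.

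If $pz=O(r)$, then $\omega\asymp r$. Euler's equation gives $\gamma_1,\gamma_2=O(r^2)$, so $h\to\pm1$. Poisson's equation then gives $\omega_1,\omega_2=O(r^3)$. Hence $k=M\cdot\gamma\sim\pm Cr$, which is impossible for a constant.

If $r=o(pz)$ and $\alpha\ne0$, the right side of \eqref{M3} has the order of $p^2z^2$. The left side is $O(rpz)$, which is smaller.

If $r=o(pz)$ and $\alpha=0$, then $N\asymp rz$, so $r^2z=O(1)$. Also $\bar N\asymp p$ and $M_3\asymp pz$, so \eqref{Nbar} gives $g\asymp p^2z\to0$. Thus $h\to\pm1$, and \eqref{zw} gives $g'\asymp p$. But $g'=O(rp^2z)=o(p)$.

So $r$ does not vanish and $\mathcal M$ is bounded. If $\alpha=0$, this contradicts $N\asymp rz$. \done

\paragraph{The case $\alpha\neq0$.}
By Lemma~\ref{cor}(i), $X$ has no corners. Resolve $M$ along and across $\nu$:
\[
L=\sigma M_e+cM_3,\qquad G=cM_e-\sigma M_3+iM_f .
\]
Equations \eqref{bal} give $G'=vG-s_3(\sigma c_0+cw)$ and
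\begin{equation}\label{G}
\Bigl(\frac Gw\Bigr)'=-s_3\Bigl(c+\frac{\sigma c_0}{w}\Bigr),\quad
(w\bar G)'=s_3\bigl(\sigma c_0w+c(1-c_0^2)\bigr),\quad
L'=-\frac{\sigma s_3}{2}(w-\bar w).
\end{equation}
We claim that $G^2/w$ is constant.

Consider a $w$-point. By \eqref{G} and (S1), both $L$ and $w\bar G$ are $O(w/v)+O(1)$, hence $O(w^{1/2})$. Suppose that $w=o(v^2)$. Then $L$ and $\bar G$ are $o(v)$, and $M\asymp v$ forces $G\asymp v$. If $G/w$ had a zero or a pole, its derivative would have the order of $v^2/w\to\infty$, contrary to \eqref{G}. So $v\asymp w$. But then $L'\asymp\delta$, contrary to (S1). We conclude that $v^2\asymp w$, and therefore
\[
G=O(w^{1/2}),\qquad \bar G=O(w^{-1/2}).
\]
Thus $G^2/w$ and its conjugate $\bar G^2/\bar w$ are bounded at $w$-points. They are bounded at $z$-points by Lemma~\ref{zpt}. By (S2), $G^2/w$ has no pole on $X$, so it equals a constant $\Lambda$.

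If $\Lambda=0$, then $G=0$ and \eqref{G} gives $c=c_0=0$. Hence $M_3=M_f=0$. When $M_3=0$, \eqref{M} gives $CM_f=-p\operatorname{Im}(\lambda z^2)$. So $\lambda=0$ and the precession is in (P3), which was excluded.

If $\Lambda\ne0$, then $G'=vG/2$, and therefore
\[
v^2=\frac{4s_3^2(\sigma c_0+cw)^2}{\Lambda w}.
\]
This nonzero rational function of $w$ is real on an arc of the circle $|w|^2=1-c_0^2$. Its zeros are therefore symmetric in that circle. It vanishes at only one point $w_*$ of the Riemann sphere, so $w_*$ lies on the circle. Writing $w=w_*e^{-i\psi}$ for real $t$, we obtain $\dot\psi=v=v_*\sin(\psi/2)$ with a real constant $v_*\ne0$.

Hence $w\to w_*$ and $v\to0$ as $t\to+\infty$. The limit set of $z(t)$ is connected, and it is finite because $z$ is algebraic over $\mathbb C(w)$. So $\phi$ converges. Since $\ddot\phi$ is bounded, $u\to0$. Thus $M\to0$, whereas $|G|^2=|\Lambda w|$ is a positive constant. This contradiction rules out $\alpha\ne0$.

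\paragraph{The case $\alpha=0$.}
Now $\beta\ne0$, and by Lemma~\ref{zpt} every pole of $z$ is a corner. At a corner, \eqref{gh} gives $h/g\to\kappa\pm1/\sigma$. By \eqref{zw} and \eqref{gri},
\[
\frac{\ord z}{\ord h}=\lim\frac{z'/z}{g'/g}=\lim\frac{h/g+\kappa}{h/g-\kappa}=1\pm2c<3 .
\]
If $E=0$, then \eqref{gri} requires $k\ne0$ and $p^3z\asymp1$. With $p^2z\asymp h$ this gives $z\asymp h^3$, which is impossible. So $E\ne0$. Then $p\asymp r\asymp1$ and $z\asymp h$, whence $c=0$.

Now $u=r$ and $v=p$, and \eqref{exact} becomes $Cr'+\beta\cos\phi\;p'=0$. Suppose there is a $w$-point. There $p$ has a pole and $r=o(p)$. By (S1), the quotient
\[
\frac{p\cos\phi}{r}=-\frac C\beta\cdot\frac{r'/r}{p'/p}
\]
has a finite real limit. In particular $\cos\phi\to0$ and $\sin\phi\to\pm1$. On the other hand, $(\cos\phi)'=ir\sin\phi$ and $w'/w=p$. By (S1) again, the same quotient tends to $\pm i\ord w/\ord\cos\phi$, which is not real. So there are no $w$-points.

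Consequently $p$ and $r$ have no poles on $X$ and are constant. Since $x=c_0$ is constant, \eqref{bf} gives $p^2=r^2$ and $s_3x=-Cpr$. Equation \eqref{be} gives $s_3y=-\beta r^2\sin\phi$, and \eqref{poisson} gives $s_3h=\beta pr\cos\phi$. With $|\gamma|=1$ this is (P5), and part (b) is proved. \done

\subsection{The axis of dynamical symmetry}

For part (c) it remains to exclude an inclined precession with $\alpha=\beta=0$ and $\eps\ne0$. By Lemma~\ref{cor}(iii) there is no true or formal corner. So $X$ is defined and contains both a $w$-point and a $z$-point.

At a $w$-point, $r=\kappa p+o(p)$ and $x=-\kappa h+O(1)$. The area integral $Apx+Crh=k$ therefore gives
\begin{equation}\label{kCA}
\kappa\,(C-A)=0 .
\end{equation}

At a $z$-point the energy integral reads $Cr^2(1+o(1))=\eps zg+O(1)$. So $r^2=O(z)$, and \eqref{sym} gives $h\to0$. Hence $g\bar g\to1$ and $r^2\asymp z$. Equation \eqref{Nbar} reads $Ap'=-Cpr(1+o(1))+O(1)$. By (S1),
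\begin{equation}\label{alt}
\text{either }\ pr=O(1)\quad\text{or}\quad p\asymp z^{-C/A}.
\end{equation}
In both cases $p\to0$.

Let $h\asymp z^{-j}$ with $j>0$. From $h'=-ipy$ we get $jrh\sim ipy\to0$. The area integral now gives first $k=0$ and then $jAx\sim-iCy$. Since $x\to c_0/\sigma$ and $x^2+y^2\to1$,
\[
\frac{c_0^2}{\sigma^2}\Bigl(1-\frac{j^2A^2}{C^2}\Bigr)=1 .
\]
It follows that $j<C/A$, that $y$ has a nonzero limit, and that $\sigma<|c_0|<1$. Thus $\kappa\ne0$, and \eqref{kCA} gives $C=A$ and $j<1$. Then $pr\asymp r^2h\asymp z^{1-j}$ has a pole. By \eqref{alt}, $p\asymp1/z$, so that $pr\to0$. This contradiction proves part (c). \done

\subsection{Linearly related rates}

Let $v=v_0+v_1u$ in an inclined precession. We find a true or formal corner at which the conclusion of Lemma~\ref{cor}(i) fails.

Suppose $z,w$ are dependent. At a $w$-point, $v$ would have a pole with $u=o(v)$, which the relation forbids. So a pole of $w$, or its conjugate, is a true corner.

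Suppose $z,w$ are independent. If $v_1=0$, then $u=(k-v_0\,I\nu\cdot\gamma)/(Ia\cdot\gamma)$ is a rational function of $z,w$ that stays bounded as $w\to\infty$ for generic $z$. This contradicts the energy integral, because $s\cdot\gamma$ has degree one in $w$. So $v_1\ne0$, and $r=O(p)+O(1)$ at the formal corner.

In both cases Lemma~\ref{cor}(i) forces $\alpha=0$. Then either $\beta=0$, or $\eps=0$ by Lemma~\ref{cor}(ii). So (c) or (b) holds. This proves part (d) and completes the proof of Theorem~\ref{main}. \done

\section{An Explicit Precession outside the Classical List}

In this section the body axes $e_1,e_2,e_3$ are principal, with moments $I_1,I_2,I_3$.

\begin{theorem}\label{stek}
Let the center of mass lie on the first principal axis, and let $I_1>2I_3$ and $I_2\ne I_1$. Put $J=\min(I_1,I_2)$. Then Steklov's periodic motion is a precession whose constant angle $\theta$ satisfies
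\[
\cos\theta=\frac{J+I_3-I_1}{J-I_3}.
\]
The space axis is horizontal if $I_2<I_1$. It is neither horizontal nor vertical if $I_2>I_1$. For no choice of axes does the motion belong to \textup{(P1)--(P5)}.
\end{theorem}

\paragraph{Proof.}
We first write Steklov's solution \cite{steklov,markeev} in a convenient form. Put $L_j=2I_j-I_1$. Then $L_1>0>L_3$, and $L_2>0$ by the triangle inequality. Choose the direction of $e_1$, and a number $\chi>0$, so that
\begin{equation}\label{s1}
s_1=\frac{2\chi^2(I_1-I_2)(I_1-I_3)}{L_1L_2L_3}.
\end{equation}
Let $K=\operatorname{diag}(K_1,K_2,K_3)$ with $K_j=\chi/L_j$, and let $q(t)\in\mathbb R^3$ solve
\[
\dot q=q\times Kq,\qquad |q|=1,\qquad q\cdot Kq=0 .
\]
Both constraints are preserved by the flow. They define two ovals, around $e_3$ and $-e_3$, which contain no equilibrium. So $q$ runs periodically around a whole oval.

Regard $q$ as a purely imaginary unit quaternion. Since $q\cdot Kq=0$, the quaternion product satisfies $\dot q=\frac12q\,\omega$ with $\omega=2Kq$. The attitude is thus the half-turn about $q$, and a space-fixed vector $\ell$ has body coordinates $2(q\cdot\ell)q-\ell$. Take
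\[
\omega=2Kq,\qquad \gamma=2q_1q-e_1 .
\]
Poisson's equation holds by construction. The three components of Euler's equation reduce to
\begin{align*}
I_1K_1(K_3-K_2)&=2(I_2-I_3)K_2K_3,\\
I_2K_2(K_1-K_3)&=2(I_3-I_1)K_1K_3-s_1,\\
I_3K_3(K_2-K_1)&=2(I_1-I_2)K_1K_2+s_1 .
\end{align*}
They follow from $L_j-L_l=2(I_j-I_l)$ and \eqref{s1}.

Now let $\{j,l\}=\{1,2\}$ with $I_j=J$, so that $K_j>K_l>0>K_3$. Define the unit vectors
\[
a_\pm=\sqrt{\frac{K_j-K_l}{K_j-K_3}}\;e_j\pm\sqrt{\frac{K_l-K_3}{K_j-K_3}}\;e_3 .
\]
Along the motion,
\[
(K_j-K_3)(a_+\cdot q)(a_-\cdot q)=q\cdot Kq-K_l|q|^2=-K_l .
\]
Take the body axis $a=a_+$ and the space-fixed vector $\nu=2(q\cdot a_-)q-a_-$. Then
\[
a\cdot\nu=2(a_+\cdot q)(a_-\cdot q)-a_+\cdot a_-=-\frac{K_j+K_3}{K_j-K_3}=\frac{J+I_3-I_1}{J-I_3}.
\]
This is constant and lies in $(-1,1)$. Moreover $\gamma\cdot\nu=e_1\cdot a_-$, which is zero for $j=2$ and lies in $(0,1)$ for $j=1$.

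The direction of $\omega$ varies, so the motion is not in (P1). In (P2), (P3) and (P5) the axis $a$ carries the center of mass. If that axis is principal, then $\beta=0$, and these families require $\alpha=0$. But here the three principal moments are distinct. Finally, (P4) requires $\ell\cdot\gamma$ to be constant for some body-fixed $\ell\ne0$. Then $q_1(\ell\cdot q)$ is constant, and the constant is zero because $q_1$ vanishes somewhere on the oval. By analyticity $\ell\cdot q\equiv0$, which is impossible on a nondegenerate cone. \done

\medskip
For example, take $I=\operatorname{diag}(5,4,2)$ and $s=(-90,0,0)$. Then $K=\operatorname{diag}(3,5,-15)$, and the body axis $(0,1,3)/\sqrt{10}$ stays at $60^\circ$ to a fixed horizontal line.

\section{Discussion}

The classification rests on two simplifications that come from the poles of the motion. For a vertical axis, the rational function $u^2$ has no finite poles, so the problem reduces to factoring a trigonometric polynomial of degree two. For an axis through the center of mass with $\alpha\neq0$, the function $G^2/w$ has no poles at all. It is therefore conserved along the motion, although the system need not be integrable.

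Theorem~\ref{stek} gives a new property of a known solution, not a new solution of \eqref{EP}. Steklov's motion is known to be isoconic, meaning that its moving and fixed axodes are mirror images of each other. This observation is usually credited to Fabbri and to Kharlamova and Mozalevskaya. The constant angle is the spherical form of a familiar fact of plane kinematics: when an ellipse rolls on its mirror image, its foci move on circles. Accordingly, exchanging $a_+$ and $a_-$ gives a second pair of precession axes.

We have not classified the precessions that satisfy none of (a)--(d). Theorem~\ref{stek} shows that they exist for an open set of inertia ratios. Whether Steklov's motions are the only ones is left open.

\section{Conclusion}

For any heavy rigid body, a single one of the four features of steady precession confines a nutation-free motion to the five classical families. Without such a hypothesis the conclusion fails, since Steklov's motion precesses about a horizontal or oblique axis.

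\medskip
\noindent\textit{Note on methodology.}
All results are derived analytically. No numerical or computer-algebra calculation is used.

\end{document}
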